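\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bishellable point sets and the circle containment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The circle containment problem of Neumann-Lara and Urrutia asks for the largest number $c(n)$ with the following property: every set of $n$ points in general position in the plane has two points such that each circle through them encloses at least $c(n)$ points of the set. The bounds
\[
\Bigl(\frac12-\frac1{\sqrt{12}}\Bigr)n-O(1)\;\le\; c(n)\;\le\;\Bigl\lceil\frac n4\Bigr\rceil-1
\]
date from 1989. Urrutia conjectured that the upper bound is correct up to an additive constant.

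We disprove the conjecture, using sequences that resemble the two shelling sequences of a bishellable drawing of $K_n$. Our main result is that $c(n)\le\lceil\frac{2n}9\rceil-1$, with equality for $2\le n\le22$. The same construction shows that, for $n\ge6(j+1)$, the maximum number of pairs lying on a circle that encloses at most $j$ points is exactly $3(j+1)(n-j-2)$. This disproves a conjecture of Ramos and Via\~na. We also give an upper bound for the two-coloured version of the problem.
\end{abstract}

\section{Introduction}

We consider finite sets $S$ of points in the plane in \emph{general position}: no three points are collinear and no four lie on a circle. A circle \emph{encloses} the points in its interior. The \emph{depth} of a pair of distinct points $p,q\in S$ is the smallest number of points of $S$ enclosed by a circle through $p$ and $q$. Thus the pairs of depth $0$ are the edges of the Delaunay triangulation, and the pairs of depth at most $j$ are the edges of the \emph{order-$j$ Delaunay graph}. We are interested in
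\[
c(n):=\min_{|S|=n}\ \max_{\{p,q\}\subseteq S}\ \operatorname{depth}(p,q).
\]
Deleting points does not increase the depth of any remaining pair, so $c(n)$ is nondecreasing.

Neumann-Lara and Urrutia~\cite{nlu} discovered that $c(n)$ grows linearly, with a lower bound of about $n/60$. Their constant was soon improved by Hayward, Rappaport and Wenger~\cite{hrw}, by B\'ar\'any, Schmerl, Sidney and Urrutia~\cite{bssu}, and by Hayward~\cite{hay}. Edelsbrunner, Hasan, Seidel and Shen~\cite{ehss} then reached about $n/4.7$ by counting edges of higher-order Voronoi diagrams. In the other direction, \cite{hrw} contains a construction giving about $n/4$. To our knowledge, neither of the following two bounds has been improved since.

\begin{theorem}[\cite{ehss,hrw}]\label{th:old}
$\bigl(\frac12-\frac1{\sqrt{12}}\bigr)n-O(1)\le c(n)\le\lceil\frac n4\rceil-1$.
\end{theorem}

Urrutia conjectured that $c(n)=\frac n4+O(1)$; see the account in~\cite{rv}.

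Ramos and Via\~na~\cite{rv} approached the conjecture through $j$-facets in space. For a finite set in $\mathbb R^3$, the \emph{depth} of a segment joining two of its points is the smallest number of points in an open halfspace whose boundary contains the segment. Lift a planar set to the paraboloid by $(x,y)\mapsto(x,y,x^2+y^2)$. Circles become planes, and enclosed points become points below the plane. Hence the depth of a lifted segment is at most the depth of the original pair. The lower bound in Theorem~\ref{th:old} is then a consequence of the following estimate, whose planar form also appears in~\cite{del}.

\begin{theorem}[\cite{rv}]\label{th:count}
Let $Q$ be a set of $n$ points in convex position in $\mathbb R^3$, no four of them coplanar, and let $0\le j\le\frac{n-4}2$. Then at most $3(j+1)(n-j-2)$ segments of $Q$ have depth at most $j$. Consequently, the same bound holds for the pairs of depth at most $j$ in a planar set of $n$ points.
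\end{theorem}

Ramos and Via\~na conjectured that this estimate is not sharp: for $j\le\frac n4-1$, at most $3n-8j-6$ segments should have depth exactly $j$. Summing over $j$, this would imply Urrutia's conjecture.

The purpose of this paper is to show that both conjectures are false. Our argument has a parallel in crossing numbers. \'Abrego et al.~\cite{bishell}, generalizing the shellable drawings of~\cite{shell}, call a drawing of $K_n$ \emph{bishellable} if it has two suitably long and suitably disjoint sequences of vertices in which each vertex reaches a fixed reference face once its predecessors are deleted. These sequences certify that the drawing has many $k$-edges with small $k$. To bound $c(n)$ from above we need a similar certificate, for many pairs of small depth. We state it in their terminology as follows.

\begin{definition}\label{def:shell}
Let $p\in S$. A sequence $q_0,q_1,\dots,q_s$ of distinct points of $S\setminus\{p\}$ is a \emph{shelling sequence at $p$} if, for each $i$, some circle through $p$ and $q_i$ encloses no point of $S\setminus\{q_0,\dots,q_{i-1}\}$. The set $S$ is \emph{$s$-bishellable at $p$} if there are two disjoint such sequences, each with $s+1$ terms.
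\end{definition}

To see the connection, invert the plane about $p$. Circles through $p$ become lines, so the image of $q_i$ is a vertex of the convex hull once the images of $q_0,\dots,q_{i-1}$ are removed. Thus the straight-line drawing of $K_{n-1}$ on the inverted set is $s$-bishellable in the sense of~\cite{bishell}, with the unbounded face as reference face.

In Definition~\ref{def:shell}, the pair $\{p,q_i\}$ has depth at most $i$. The task is to choose the sequences at all points together without certifying pairs twice. In our sets, if $q$ belongs to a sequence at $p$, then $p$ belongs to no sequence at $q$. Here is the main result; it is proved in the next section.

\begin{theorem}\label{th:main}
For every $n\ge2$, there is a set of $n$ points in general position in the plane in which every pair lies on a circle enclosing at most $\lceil\frac{2n}9\rceil-1$ points. That is,
\[
c(n)\le\Bigl\lceil\frac{2n}9\Bigr\rceil-1 .
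\]
\end{theorem}

We make two remarks. First, the construction is explicit: the points lie near six short segments, and the verification comes down to a small table of integers. Placing points in a few tight groups is a standard device, and the examples for $n/4$ in~\cite{hrw,rv} are the closest precedent. The gain here comes from using groups of two different sizes. Second, we do not determine the asymptotic value of $c(n)/n$. The interval for it shrinks from $[0.2113,\,0.25]$ to $[0.2113,\,0.2223]$. For small $n$, however, the new bound is exact.

\begin{corollary}\label{cor:small}
If $2\le n\le22$, then $c(n)=\lceil\frac{2n}9\rceil-1$.
\end{corollary}

With groups of equal size, the same construction shows that Theorem~\ref{th:count} is best possible for $j\le\frac n6-1$.

\begin{theorem}\label{th:tight}
For every $n\ge6$, there is a set of $n$ points in general position in the plane that has exactly $3(j+1)(n-j-2)$ pairs of depth at most $j$, for every $j$ with $0\le j\le\frac n6-1$. For each such $j$, its lift to the paraboloid has exactly $3n-6j-6$ segments of depth $j$.
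\end{theorem}

So the maximum size of an order-$j$ Delaunay graph is now known whenever $n\ge6(j+1)$, and the conjecture of Ramos and Via\~na fails for every $j\ge1$.

Finally, there is a two-coloured version of the problem, studied by Prodromou~\cite{pro} and by Claverol, Huemer and Mart\'inez-Moraian~\cite{chm}. The latter proved that every set of $n$ red and $n$ blue points in general position has a red--blue pair of depth at least $(1-\frac1{\sqrt2})n-o(n)$, which is about $0.293n$. Colouring the example of~\cite{hrw} gives an upper bound of about $n/2$. We lower this to about $n/3$.

\begin{theorem}\label{th:colour}
For every $n\ge1$, there is a set of $n$ red and $n$ blue points in general position in the plane in which every red--blue pair has depth at most $2\lceil\frac n6\rceil-1$.
\end{theorem}

Theorems~\ref{th:tight} and~\ref{th:colour} are proved in Section~\ref{sec:more}.

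\section{Shelling Sequences and the Depth of a Pair}

In this section, we first show that one disc yields a whole shelling sequence. We then explain how a few discs can serve arbitrarily many points, and we exhibit discs that account for all pairs.

\subsection{Preliminaries}

All discs are closed and have positive, finite radius. Part~(a) of the next lemma is a standard observation.

\begin{lemma}\label{lm:disc}
Let $D$ be a disc.
\begin{enumerate}[label=(\alph*)]
\item If $p$ and $q$ are distinct points of $D$, then some disc contained in $D$ has $p$ and $q$ on its boundary. In particular, if $|S\cap D|\le k+1$, then every pair in $S\cap D$ has depth at most $k-1$.
\item If $p\in S\cap D$, then the other points of $S\cap D$ can be ordered to form a shelling sequence at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), shrink $D$ about its centre until one of the two points, say $p$, is on the boundary. Then shrink it by homotheties with centre $p$ until $q$ is on the boundary as well.

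For~(b), consider the nested discs $D_t=p+t(D-p)$, where $0<t\le1$. For each point $q\ne p$ of $S\cap D$, let $t(q)$ be the least $t$ with $q\in D_t$. List these points as $q_0,q_1,\dots$ in nondecreasing order of $t(q)$. A point $q\neq p$ of $S$ in the interior of $D_{t(q_i)}$ has $t(q)<t(q_i)$, so it precedes $q_i$. Applying~(a) to $p$, $q_i$ and the disc $D_{t(q_i)}$ gives the required circle.
\end{proof}

A \emph{frame} consists of a finite set of points called \emph{sites}, a line $\ell_X$ through each site $X$, and a finite family of discs, each attached to a site. A disc is \emph{attached to $X$} if its boundary is tangent to $\ell_X$ at $X$ and passes through no other site. Its \emph{content} is the set of sites in its interior.

We replace each site $X$ by a short row of points along $\ell_X$. A disc attached to $X$ can then slide along the row, and it picks up only one point of the row at a time.

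\begin{lemma}\label{lm:blow}
Given a frame and an integer $w_X\ge0$ for each site $X$, there is a set $S$ in general position, partitioned into \emph{rows} $S_X$ with $|S_X|=w_X$, that has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If a disc of the frame is attached to $X$ and has content $\mathcal C$, then for each $p\in S_X$ some disc meets $S$ exactly in $\{p\}\cup\bigcup_{Y\in\mathcal C}S_Y$.
\item Each row can be ordered so that every nonempty set of consecutive points in it is the intersection of $S$ with a disc.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that any two sites are more than $2\varepsilon$ apart, and so that the boundary of each disc of the frame is at distance more than $2\varepsilon$ from every site other than the one to which it is attached. Let $S_X$ consist of $w_X$ distinct points of $\ell_X$, each at distance less than $\varepsilon$ from $X$.

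Let $D$ be attached to $X$ and let $p\in S_X$. The translate $D+(p-X)$ is tangent to $\ell_X$ at $p$, so it meets $S_X$ only in $p$. By the choice of $\varepsilon$, it contains $S_Y$ for each $Y$ in the content of $D$ and misses all the remaining rows. This proves~(1).

For~(2), order $S_X$ along $\ell_X$. Given two or more consecutive points, take the disc whose diameter joins the first to the last; for a single point, take a very small disc around it. These discs lie within distance $\varepsilon$ of $X$, so they miss the other rows.

We have used finitely many discs. Enlarge each one slightly, so that it contains the same points of $S$ as before, now all in its interior. A sufficiently small perturbation of $S$ then preserves~(1) and~(2), and we choose one that puts $S$ in general position.
\end{proof}

By Lemma~\ref{lm:disc}(b), the points of $\bigcup_{Y\in\mathcal C}S_Y$ in property~(1) form a shelling sequence at every point of $S_X$. Two discs attached to $X$ from opposite sides of $\ell_X$ give two disjoint sequences.

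\subsection{Proof of Theorem~\ref{th:main}}

The main ingredient is the following frame. Indices are taken modulo $3$.

\begin{lemma}\label{lm:frame}
There is a frame with six sites $A_0,A_1,A_2,B_0,B_1,B_2$ and two discs attached to each site, such that
\begin{enumerate}[label=(\arabic*)]
\item the discs attached to $A_i$ have contents $\{A_{i+2}\}$ and $\{B_{i+1},B_{i+2}\}$; and
\item the discs attached to $B_i$ have contents $\{A_i\}$ and $\{B_{i+2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $k=\lceil\frac{2n}9\rceil$. Apply Lemma~\ref{lm:blow} to the frame of Lemma~\ref{lm:frame}, with
\[
w_{A_0}=w_{A_1}=w_{A_2}=k,\qquad w_{B_0}=\Bigl\lceil\frac k2\Bigr\rceil,\qquad w_{B_1}=w_{B_2}=\Bigl\lfloor\frac k2\Bigr\rfloor .
\]
The resulting set $S$ has $\lfloor\frac{9k}2\rfloor\ge n$ points. Any two $B$-rows together have at most $k$ points. Hence, for each disc of the frame, the rows of its content have at most $k$ points in total. We show that every pair in $S$ has depth at most $k-1$.

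Suppose first that $p\in S_{A_i}$ and $q\in S_{A_{i+2}}\cup S_{B_{i+1}}\cup S_{B_{i+2}}$, or that $p\in S_{B_i}$ and $q\in S_{A_i}$. Then $q$ belongs to a shelling sequence at $p$ with at most $k$ terms, so $\{p,q\}$ has depth at most $k-1$. This covers all pairs from two different $A$-rows, and all pairs from an $A$-row and a $B$-row.

Every other pair lies in $S_{A_{i+2}}$ or in $S_{B_{i+1}}\cup S_{B_{i+2}}$, for some $i$. Since $S_{A_i}$ is nonempty, Lemma~\ref{lm:blow}(1) places each of these two sets in a disc containing at most $k+1$ points of $S$. By Lemma~\ref{lm:disc}(a), the pair has depth at most $k-1$.

Any $n$ points of $S$ now form the required set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:frame}]
We work in the Euclidean plane $\{(x,y,z)\in\mathbb R^3:x+y+z=1\}$. The map $\rho(x,y,z)=(z,x,y)$ is a rotation of this plane of order three. The sites are
\[
\begin{array}{lll}
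A_0=(1,0,0), & A_1=(0,1,0), & A_2=(0,0,1),\\[2pt]
B_0=(-1,-2,4),\quad & B_1=(4,-1,-2),\quad & B_2=(-2,4,-1),
\end{array}
\]
so that $\rho(A_i)=A_{i+1}$ and $\rho(B_i)=B_{i+1}$. They form two concentric equilateral triangles, the larger one turned relative to the smaller.

For $\kappa>0$ and real numbers $\alpha,\beta,\gamma$, consider the function
\[
f(x,y,z)=\alpha x+\beta y+\gamma z-\kappa(xy+yz+zx).
\]
A point $P=(x,y,z)$ of our plane satisfies $xy+yz+zx=\frac12(1-|P|^2)$. Therefore $f$ is $\frac\kappa2|P|^2$ plus an affine function. If $f$ takes a negative value, then $\{f\le0\}$ is a disc, with interior $\{f<0\}$. Its outward normal at a boundary point $P$ is
\begin{equation}\label{eq:normal}
\kappa P+(\alpha,\beta,\gamma)\quad\text{modulo multiples of }(1,1,1).
\end{equation}

The following table defines four discs and gives the values of their functions at the sites. Note that $xy+yz+zx$ equals $0$ at each $A_i$ and $-10$ at each $B_i$.
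\[
\begin{array}{c|c|rrr|rrr}
 &(\kappa;\alpha,\beta,\gamma)&A_0&A_1&A_2&B_0&B_1&B_2\\ \hline
D_1&(2;\,0,1,-3)&0&1&-3&6&25&27\\
D_2&(1;\,0,15,71)&0&15&71&264&-147&-1\\
D_3&(3;\,-2,18,1)&-2&18&1&0&2&105\\
D_4&(1;\,126,76,67)&126&76&67&0&304&-5
\end{array}
\]
By~\eqref{eq:normal}, the normals of $D_1$ and $D_2$ at $A_0$ are
\[
(2,1,-3)\equiv-(0,1,5)\qquad\text{and}\qquad(1,15,71)\equiv14\,(0,1,5).
\]
So these two discs have a common tangent at $A_0$, which we take as $\ell_{A_0}$. The normals of $D_3$ and $D_4$ at $B_0$ are
\[
(-5,12,13)\equiv-(18,1,0)\qquad\text{and}\qquad(125,74,71)\equiv3\,(18,1,0),
\]
and we take their common tangent as $\ell_{B_0}$.

The zeros in the table show that $D_1,D_2$ are attached to $A_0$ and that $D_3,D_4$ are attached to $B_0$. The negative entries show that their contents are $\{A_2\}$, $\{B_1,B_2\}$, $\{A_0\}$ and $\{B_2\}$, respectively. This is the case $i=0$ of the lemma. Applying $\rho$ and $\rho^2$ to the two lines and the four discs completes the frame.
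\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
If all pairs in a set of $n$ points have depth at most $j$, where $j\le\frac{n-4}2$, then Theorem~\ref{th:count} gives $\binom n2\le3(j+1)(n-j-2)$. This fails for $(n,j)=(5,0)$, $(10,1)$, $(14,2)$ and $(19,3)$, since
\[
10>9,\qquad45>42,\qquad91>90,\qquad171>168 .
\]
Hence $c(5)\ge1$, $c(10)\ge2$, $c(14)\ge3$ and $c(19)\ge4$. As $c$ is nondecreasing, these lower bounds match Theorem~\ref{th:main} for $2\le n\le22$.
\end{proof}

\section{Extremal and Two-coloured Sets}\label{sec:more}

The proof of Theorem~\ref{th:main} did not need the disc $D_4$. With it, every point has two shelling sequences, and these account for exactly two thirds of the leading term in Theorem~\ref{th:count}. The pairs within rows supply the rest.

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Apply Lemma~\ref{lm:blow} to the frame of Lemma~\ref{lm:frame}, with six rows of total size $n$, each having at least $\lfloor\frac n6\rfloor$ points. Let $0\le j\le\frac n6-1$, so that every row has at least $j+1$ points.

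The two discs attached to a site have disjoint nonempty contents. Hence $S$ is $j$-bishellable at every point $p$. The first $j+1$ terms of the two sequences give $2(j+1)$ pairs of depth at most $j$, each joining $p$ to another row. By Lemma~\ref{lm:frame}, if $Y$ is in the content of a disc attached to $X$, then $X$ is not in the content of a disc attached to $Y$. So no pair is obtained from both of its ends, and we have $2(j+1)n$ distinct pairs.

Now take two points of the same row whose positions differ by $g$, where $1\le g\le j+1$. By Lemmas~\ref{lm:blow}(2) and~\ref{lm:disc}(a), they have depth at most $g-1\le j$. A row with $w\ge j+1$ points contains
\[
\sum_{g=1}^{j+1}(w-g)=(j+1)w-\binom{j+2}2
\]
such pairs. Altogether, the number of pairs of depth at most $j$ is at least
\[
2(j+1)n+(j+1)n-6\binom{j+2}2=3(j+1)(n-j-2).
\]
These pairs lift to segments of depth at most $j$. Since $j\le\frac{n-4}2$, Theorem~\ref{th:count} shows that equality holds, both in the plane and in space. The number of segments of depth exactly $j$ is therefore
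\[
3(j+1)(n-j-2)-3j(n-j-1)=3n-6j-6 .\qedhere
\]
\end{proof}

In the two-coloured problem we make the $A$-rows red. Pairs of red points no longer matter, so the side of $\ell_{A_0}$ occupied by $D_1$ becomes free. We use it for three more blue rows, placed inside the triangle $A_0A_1A_2$.

\begin{proof}[Proof of Theorem~\ref{th:colour}]
Keep the sites and lines from the proof of Lemma~\ref{lm:frame}, and add the sites
\[
M_0=\tfrac16(2,3,1),\qquad M_1=\tfrac16(1,2,3),\qquad M_2=\tfrac16(3,1,2).
\]
We have $\rho(M_i)=M_{i+1}$, and $xy+yz+zx=\frac{11}{36}$ at each $M_i$. We use $D_2$, $D_3$ and two new discs. In the table, the entries of the last three columns are the values of $36f$.
\[
\begin{array}{c|c|rrr|rrr|rrr}
 &(\kappa;\alpha,\beta,\gamma)&A_0&A_1&A_2&B_0&B_1&B_2&M_0&M_1&M_2\\ \hline
D_2&(1;\,0,15,71)&0&15&71&264&-147&-1&685&1447&931\\
D_3&(3;\,-2,18,1)&-2&18&1&0&2&105&273&189&51\\
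D_5&(16;\,0,13,1)&0&13&1&138&145&211&64&-2&-86\\
D_6&(6;\,-1,1,10)&-1&1&10&99&35&56&0&120&42
\end{array}
\]
The normal of $D_5$ at $A_0$ is $(16,13,1)\equiv-3\,(0,1,5)$, so $D_5$ is tangent to $\ell_{A_0}$. Let $\ell_{M_0}$ be the tangent of $D_6$ at $M_0$. Applying $\rho$ and $\rho^2$, we obtain a frame with nine sites. The two discs attached to $A_i$ have contents $\{B_{i+1},B_{i+2}\}$ and $\{M_{i+1},M_{i+2}\}$. The disc attached to $B_i$ and the disc attached to $M_i$ both have content $\{A_i\}$.

Let $u=\lceil\frac n6\rceil$. Apply Lemma~\ref{lm:blow} with $2u$ red points in each $A$-row and $u$ blue points in each of the other six rows. There are $6u\ge n$ points of each colour. Consider a red point $p\in S_{A_i}$ and a blue point $q$. If $q\in S_{B_i}\cup S_{M_i}$, then $p$ belongs to a shelling sequence at $q$ with $2u$ terms. Otherwise, $q$ belongs to a shelling sequence at $p$ with $2u$ terms. In both cases the depth of $\{p,q\}$ is at most $2u-1$. Deleting the surplus points completes the proof.
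\end{proof}

\section{Conclusion}

Theorem~\ref{th:tight} rules out any improvement of Theorem~\ref{th:count} for $j\le\frac n6-1$. An argument that raises the lower bound on $c(n)$ by counting pairs of small depth must therefore use the fact that $j$ exceeds this threshold. On the other hand, our set of nine points has all of its $36$ pairs of depth at most $1$, so Theorem~\ref{th:count} is also attained for $n=9$ and $j=1$, which lies beyond the threshold.

The following questions remain open.
\begin{itemize}
\item Is $c(n)=\frac{2n}9+O(1)$? The first undecided value is $c(23)$, which is $4$ or $5$.
\item What is the maximum number of pairs of depth at most $j$ when $j$ lies between $\frac n6$ and $\frac{2n}9$?
\item For $n$ red and $n$ blue points, where between $1-\frac1{\sqrt2}$ and $\frac13$ does the correct constant lie?
\end{itemize}

\appendix
\section*{Appendix: Depth and $j$-facets}

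To keep the paper self-contained, we prove Theorem~\ref{th:count}. The argument is that of Ramos and Via\~na~\cite{rv}, and the count of $j$-facets goes back to Lee~\cite{lee} and to Clarkson and Shor~\cite{cs}.

Let $Q$ be a set of $n$ points in convex position in $\mathbb R^3$, no four of them coplanar. A \emph{$j$-facet} is an oriented triangle spanned by $Q$ with exactly $j$ points of $Q$ on its positive side. Let $e_j$ be the number of $j$-facets.

If we delete $i\le n-4$ points, the convex hull of the remaining points has $2(n-i)-4$ facets. A $j$-facet is one of them, oriented outwards, exactly when the deleted set contains the $j$ points on its positive side and none of its three vertices. Counting in two ways gives
\[
\sum_{j=0}^{i}\binom{n-3-j}{i-j}e_j=\binom ni\bigl(2(n-i)-4\bigr),\qquad0\le i\le n-4 .
\]
This system is triangular, so $e_0,\dots,e_{n-4}$ depend only on $n$.

We may therefore compute them for $n$ points on the curve $t\mapsto(t,t^2,t^3)$. Three of these points split the others into four consecutive groups, of sizes $g_0,g_1,g_2,g_3$. Their plane has $g_0+g_2$ points on one side and $g_1+g_3$ on the other. Either sum equals $j$ for exactly $(j+1)(n-j-2)$ triples, so
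\[
e_j=2(j+1)(n-j-2).
\]

Now let $pq$ be a segment of depth at most $j$, where $j\le\frac{n-4}2$. Rotate an oriented plane through a full turn about the line $pq$. At positions containing no third point of $Q$, record the number of points on the positive side. This number changes by one each time the plane passes a point. At some position it is at most $j$, and half a turn later it is at least $n-2-j>j$. Hence it passes between $j$ and $j+1$ at least twice, and each passage gives a different $j$-facet with edge $pq$. A $j$-facet has three edges, so the number of such segments is at most
\[
\tfrac32e_j=3(j+1)(n-j-2).
\]
The planar statement follows because the lift of a set in general position is in convex position and has no four coplanar points.

\end{document}
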